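# Exact decay law for interferometric probes of many-body localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the double electron-electron resonance (DEER) protocol for detecting many-body localization in a driven nearest-neighbor spin model, an XX chain coupled to Ising side spins. The pulses act on physical spins, the system is infinite and at infinite temperature, and no coupling needs to be small. We prove that the averaged response decays as $t^{-\alpha}$. For uniform exchange, $\alpha$ is the positive root of $P_\alpha(2e^{1/\xi}-1)=2$, where $P_\alpha$ is the Legendre function and $\xi$ is the localization length. This exponent lies strictly below the phenomenological value $\xi\ln2$ and grows only as $\sqrt\xi$ at large $\xi$. We also determine the onset and saturation of the decay, bound the response of individual samples, and show that varying the pump angle measures the statistics of the long-range couplings.

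*Introduction.—* An isolated, disordered quantum system can fail to thermalize even when its particles interact [1]. Such a many-body localized (MBL) system is described by conserved effective spins, whose couplings fall off exponentially over a length $\xi$ [2]. The couplings cause no transport, but they slowly dephase and entangle distant regions [3]. This sets MBL apart from non-interacting localization.

Serbyn *et al.* [4] proposed to detect this dephasing by DEER, in which one spin undergoes a spin echo while $N$ distant spins receive a $\pi/2$ pulse. By counting the effective spins that have had time to dephase the probe, they predicted a decay $t^{-\xi\ln2}$ followed by saturation at $2^{-N}$. For physical spins their evidence came from simulations of short chains. Similar counting has since been applied to quenches, Loschmidt echoes and tilted chains [5], and effective couplings have been measured with superconducting qubits [6]. Varma *et al.* [7] found numerically that the couplings are log-normally distributed, and showed that this slows a two-spin version of DEER. Rigorous work now gives integrals of motion and upper bounds on spreading, under a level-spacing assumption, for weak-link disorder, or in fixed energy intervals [8,9]. Such bounds do not show that dephasing occurs. We know of no microscopic model in which the DEER power law has been proved or its exponent calculated exactly.

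In this paper we do both. We obtain matching upper and lower bounds on the response of physical spins, with no assumption about effective spins or level statistics. The bounds confirm the power law of Ref. [4] and correct its exponent, by a factor that is unbounded as $\xi$ grows.

Specifically, we study a periodically driven chain of fermions coupled to conserved Ising spins. Hamiltonians of this type show logarithmic spreading of correlations and entanglement [10]. Our starting point is the grouping of paths by their numbers of visits, which Schanz and Smilansky [11] used for the single-particle return probability (see also Ref. [12]). We show that the many-body DEER response is the survival probability of a Markov chain built from these numbers, and we determine its asymptotics. The exact solution relies on the conservation of the side spins. For generic MBL Hamiltonians we derive the same equation for the exponent only conditionally.

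*Approach.—* Each site $j=0,\dots,L-1$ carries a chain spin $\sigma_j$ and a side spin $s_j$, both described by Pauli matrices. One period of the drive is $U=U_zU_{\rm odd}U_{\rm even}$, with

$$
U_z=e^{-\frac i2\sum_j(h_j+g s_j^z)\sigma_j^z},\qquad
U_{\rm even/odd}=\prod_{j\ {\rm even/odd}}e^{-iJ_j(\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^+)} . \tag{1}
$$

The fields $h_j$ are uniform on $[0,2\pi)$. The exchange angles $J_j$ have a common distribution supported in a compact subset of $(0,\pi/2)$, and may all be equal. All these variables are independent. The interaction $g$ is any number outside $\pi\mathbb Z$.

For a configuration $s$ of the side spins, the Jordan–Wigner fermions evolve linearly, $U\hat c_j^\dagger U^\dagger=\sum_i(u_s)_{ij}\hat c_i^\dagger$, with $\hat c_0^\dagger=\sigma_0^+$. The quasienergies of $u_s$ depend on all the side spins. Effective couplings of every range and order are therefore generated by the dynamics.

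The probe $\sigma_0$ is initially polarized along $x$, and all other spins are maximally mixed. After $t$ periods the probe receives a $\pi$ pulse. At the same moment a pump pulse rotates every spin of region ${\rm II}=\{d,\dots,d+N-1\}$, $d\ge1$, about $y$ by an angle $0<\theta\le\pi/2$. After $t$ more periods, $\sigma_0^x$ is measured. The response $\mathcal D(t)$ is half the difference between the results for $\pi$ pulses about $x$ and about $y$. For $\theta=\pi/2$ this is the sequence of Ref. [4] with a two-step phase cycle. For $N=0$ it is the spin echo $\mathcal F(t)$.

The response can be reduced to the return amplitude $G_s(t)=(u_s^t)_{00}$. The first evolution takes $\sigma_0^x$ to $\sum_j(u_s^t)_{j0}\hat c_j^\dagger+{\rm h.c.}$ The cycled pulse acts as

$$
O\mapsto\tfrac12(\sigma_0^xO\sigma_0^x-\sigma_0^yO\sigma_0^y)=\hat c_0O\hat c_0+\hat c_0^\dagger O\hat c_0^\dagger ,
$$

and leaves $G_s\hat c_0+G_s^*\hat c_0^\dagger$. This operator is unaffected by rotations of the other chain spins. Coherences between side-spin configurations do not contribute, since $U$ and the measurement are diagonal in $s$. The pump thus replaces $s$ by a configuration $s'$, in which each side spin of region II is independently left unchanged with probability

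$$\kappa=\cos^2(\theta/2)$$

and flipped otherwise. The second evolution gives

$$
\mathcal D(t)=\mathbb E_{s,s'}\big[G_s(t)^*G_{s'}(t)\big]. \tag{2}
$$

Since $\kappa\ge1/2$, the flip matrix is positive semidefinite, so $\mathcal D(t)\ge0$ in every sample. Equation (2) is independent of $L$ for $L>t$, and we take $L\to\infty$.

*DEER response.—* Let $D(t)$ be the disorder average of $\mathcal D(t)$. With $r=\cos J$, define

$$
M(v)=\frac{r-v}{1-rv},\qquad M(v)^m=\sum_{n\ge0}a(m,n)v^n,\qquad K(m,n)=\mathbb E_J\,a(m,n)^2 . \tag{3}
$$

Then $K$ is the transition matrix of a Markov chain $\ell_0,\ell_1,\dots$, which is absorbed at zero. Physically, $\ell_j$ is the time that the excitation spends on site $j$. In the Supplemental Material we derive the identity

$$
D(t)=\sum_{m\ge0}\mathbb E_m\Big[\prod_{j\in{\rm II}}w(\ell_j);\ S=t\Big],\qquad w(\ell)=\kappa+(1-\kappa)\cos2g\ell . \tag{4}
$$

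Here $S=\sum_j\ell_j$, $\mathbb E_m$ refers to the chain started at $\ell_0=m$, and the semicolon restricts the expectation to an event. Note that $0\le w\le1$.

When $\ell_j$ is large, the ratios $\ell_{j+1}/\ell_j$ become independent copies $X_1,X_2,\dots$ of

$$
X=\frac{1-r^2}{|1-re^{i\phi}|^2},\qquad\phi\ \text{uniform}. \tag{5}
$$

The product $X_1\cdots X_j$ plays the role of the effective coupling at distance $j$. Its typical decay length and its moments are given by

$$
\xi^{-1}=-\mathbb E\ln X=-\mathbb E\ln\sin^2J,\qquad
\Lambda(q)=\mathbb EX^q=\mathbb E_JP_{-q}\Big(\frac2{\sin^2J}-1\Big). \tag{6}
$$

The last equality is Laplace's integral for the Legendre function. These quantities are familiar from random-phase models of disordered wires [13].

We write $\bar D(t)=t^{-1}\sum_{t<t'\le2t}D(t')$ for the time-averaged response. The following four statements are proved in the Supplemental Material.

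**(i) Onset.** Let $N=\infty$, and let $d,t\to\infty$ with $d/\ln t\to\delta\in(0,\infty)$. Then $\bar D(t)\to0$ if $\delta<\xi$. If $\delta>\xi$, then $\bar D(t)\to F_\infty$, where

$$
F_\infty=\mathbb E\,(1+X_1+X_1X_2+\cdots)^{-1}>0 . \tag{7}
$$

**(ii) Power law.** Let $N=\infty$ and fix $d$. There are constants $c,C>0$ such that, for all large $t$,

$$
c\,t^{-\alpha}\le\bar D(t)\le C\,t^{-\alpha}, \tag{8}
$$

where $\alpha$ is the unique positive root of

$$
\boxed{\ \cos^2(\theta/2)\;\mathbb E_JP_\alpha\Big(\frac2{\sin^2J}-1\Big)=1\ } \tag{9}
$$

If $J$ has a $C^\infty$ density, however narrow, these bounds hold for $D(t)$ itself, without time averaging.

**(iii) Saturation.** For fixed $d$ and finite $N\ge0$, $\bar D(t)\to\kappa^NF_\infty$.

**(iv) Single samples.** Let $N=\infty$ and fix $d$. For almost every disorder realization, every $\epsilon>0$ and all large $t$,

$$
t^{-\xi\ln(1/\kappa)-\epsilon}\le\frac1t\sum_{t'=0}^{t-1}\mathcal D(t')\le t^{-\min(\alpha,1)+\epsilon}. \tag{10}
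$$

Thus the spin echo saturates at $F_\infty$ while the DEER response decays. At $g=0$ the two coincide, by Eq. (2), so the protocol isolates the interactions. For a $\pi/2$ pump, the ratio of the two plateaus is exactly $2^{-N}$.

Statement (i) says that the decay begins at $\ln t\simeq d/\xi$, so our $\xi$ has the same meaning as in Ref. [4]. However, Eq. (9) reads $\kappa\Lambda(-\alpha)=1$, and Jensen's inequality gives $\Lambda(-\alpha)>e^{\alpha/\xi}$. Hence

$$
\alpha<\xi\ln(1/\kappa), \tag{11}
$$

and the prediction $\alpha=\xi\ln2$ for $\theta=\pi/2$ fails for every choice of parameters in this model.

Equation (4) shows why. Each frequently visited site of region II costs a factor $\kappa$ on average. A typical path reaches $\xi\ln t$ sites, which reproduces the counting of Ref. [4]. Shorter paths are rare, but they lose less weight and dominate the signal. Equation (9) expresses the balance between these effects, and is a condition of Cramér–Kesten type [14].

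For uniform exchange and $\theta=\pi/2$, Eq. (9) becomes

$$
P_\alpha(2e^{1/\xi}-1)=e^{\alpha/\xi}\sum_{k\ge0}\binom\alpha k^2r^{2k}=2, \tag{12}
$$

where the series follows from Eq. (5) by Parseval's identity. For $\xi\to0$ the series is $1+\pi^2\alpha^2/6+\cdots$. For $\xi\to\infty$ we have $r^2\simeq1/\xi$, and the series tends to the Bessel function $I_0(2\alpha r)$, which equals $2$ at $2\alpha r\approx1.808$. Therefore

$$
\alpha=\xi\ln2-\frac{\pi^2\ln^22}{6}\,\xi^3+\cdots\quad(\xi\to0),\qquad
\alpha\simeq0.904\sqrt\xi\quad(\xi\to\infty). \tag{13}
$$

The phenomenological exponent is the leading term at strong localization.

*Generic MBL Hamiltonians.—* The form of Eq. (9) is not peculiar to our model. Consider any static effective-spin Hamiltonian [2], with multispin terms of all orders, and apply the pulses to the effective spins with $N=\infty$. The derivation of Eq. (2) gives $D(t)=\mathbb E\cos(\Delta t)$, where $\Delta$ is the shift of the probe frequency caused by the pump. The triangular time average of the response is

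$$
A_t=\frac1t\int_{-t}^t\Big(1-\frac{|t'|}t\Big)D(t')\,dt'=\mathbb E\,\frac{\sin^2(\Delta t/2)}{(\Delta t/2)^2}.
$$

Let $\Delta_n$ be the shift conditioned on the nearest flipped spin being at distance $n$. For $0<q<1$, rescaling $t$ and using Tonelli's theorem gives

$$
\int_0^\infty t^{q-1}A_t\,dt=c_q(1-\kappa)\sum_{n\ge d}\kappa^{n-d}\,\mathbb E|\Delta_n|^{-q},\qquad0<c_q<\infty. \tag{14}
$$

Assume that these moments are finite and that their $n$th roots have a finite limit, which we again call $\Lambda(-q)$. The limit is log-convex, hence continuous. The integral converges for $\kappa\Lambda(-q)<1$ and diverges for $\kappa\Lambda(-q)>1$. Any decay $A_t=t^{-\alpha+o(1)}$ with $0<\alpha<1$ must therefore satisfy $\kappa\Lambda(-\alpha)=1$.

For example, let $\ln|\Delta_n|$ be Gaussian with mean $-n/\xi$ and variance $\gamma n$, as suggested by Ref. [7]. Then $\alpha/\xi+\gamma\alpha^2/2=\ln(1/\kappa)$, and Eq. (11) holds again. We have not established these assumptions for the random-field XXZ chain.

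*Experimental considerations.—* Equation (1) consists of partial iSWAP gates, controlled-phase gates and $z$ rotations, all available on superconducting processors [15]. A convenient test is $g=\theta=\pi/2$ with $\sin^2J=2/3$. Since $P_1(x)=x$, the exponent is then exactly $\alpha=1$, whereas $\xi\ln2\approx1.71$. The finite-size error in $D(t)$ is at most $t^{3/2}\rho^{L-1}$ for a constant $\rho<1$, so a chain of length $O(\ln t)$ suffices to resolve the power law.

The pump angle gives access to more than a single length. By Eq. (9), measuring $\alpha(\theta)$ determines $\Lambda$ on an interval. Since $\Lambda$ is analytic, this fixes in principle the whole distribution of $X$. At small angles, $\alpha=\xi\theta^2/4+O(\theta^4)$, and the two exponents in Eq. (10) agree to leading order. A weak pump thus measures $\xi$ even in a single sample, while the estimate $\alpha/\ln2$ from a $\pi/2$ pump is systematically too small.

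*Summary.—* We have proved the DEER power law for physical spins in an infinite, interacting, nearest-neighbor model, and found its exponent, onset and saturation value. The onset is set by typical couplings. The exponent is set by their full distribution, and lies strictly below $\xi\ln2$. Extending the proof to chains without exactly conserved local spins remains open.

## Supplemental Material

Throughout, $c$ and $C$ are positive constants that may change from line to line. They may depend on the model, on $\theta$, and on $d$ when $d$ is fixed. We use the notation

$$
\langle m\rangle=\max(m,1),\qquad Q(m,n)=K(m,n)w(n),\qquad W_d=\prod_{j\ge d}w(\ell_j).
$$

We have $\mathbb EX=1$, since $X$ is a Poisson kernel. The function $q\mapsto\Lambda(-q)$ is convex, equals $1$ at $q=0$, and has slope $1/\xi>0$ there. It therefore increases without bound for $q>0$, and Eq. (9) has exactly one positive root.

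### Path representation of the response

At the gate on bond $(j,j+1)$, a fermion stays with amplitude $r_j=\cos J_j$ and hops with amplitude $-i\sin J_j$. Call it a right mover or a left mover according to the side on which its next gate lies. Staying reverses the direction, and hopping preserves it. The left boundary reflects with amplitude $1$.

The amplitude $G_s(t)$ is a sum over paths that begin and end as a right mover on site $0$. On each site $j$, right-moving and left-moving visits alternate, so they occur in equal numbers $\ell_j$. The layer $U_z$ acts on right movers at even sites and on left movers at odd sites. Hence $\sum_j\ell_j=t$, and the path acquires the phase $\prod_je^{-i\varphi_j\ell_j}$, where $\varphi_j=h_j+gs_j$.

Give each pair of visits to site $j$ the weight $ze^{-i\varphi_j}$. Let $v_j$ be the generating function of paths from a right-moving visit at $j$ to the next left-moving visit at $j$. Such a path either reflects at once, or crosses the bond and makes one or more excursions from $j+1$ before returning. Thus

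$$
v_j=ze^{-i\varphi_j}\Big[r_j-\frac{(1-r_j^2)v_{j+1}}{1-r_jv_{j+1}}\Big]=ze^{-i\varphi_j}M_j(v_{j+1}),\qquad
\sum_tG_s(t)z^t=\sum_{m\ge0}v_0^m. \tag{S1}
$$

Repeated use of Eq. (3) gives the factorization of Ref. [11],

$$
G_s(t)=\sum_{\ell:\,S=t}\ \prod_je^{-i\varphi_j\ell_j}a_j(\ell_j,\ell_{j+1}).
$$

Insert this in Eq. (2). The average over $h_j$ forces the two sequences $\ell$ to coincide, and the average over $J_j$ produces $K$. Each side spin in region II contributes $\mathbb E\,e^{ig\ell_j(s_j-s_j')}=w(\ell_j)$. This proves Eq. (4).

### Estimates of the transition matrix

On the unit circle, $M(e^{i\phi})=e^{i\chi(\phi)}$ with $\chi'(\phi)=X(\phi)$. Parseval's identity gives

$$
\Phi_m(y)\equiv\sum_nK(m,n)e^{iny}=\mathbb E\,e^{im\Psi_y},\qquad\Psi_y=\chi(\phi+y)-\chi(\phi), \tag{S2}
$$

where the average is over $J$ and $\phi$. The value and derivative at $y=0$ show that $\sum_nK(m,n)=1$ and $\sum_nnK(m,n)=m$. For $m\ge1$, both $K(m,0)$ and $K(m,1)$ are positive, because $a(m,0)=r^m$ and $a(m,1)=-mr^{m-1}(1-r^2)$.

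*Tails.* Choose $b$ such that $4/b\le X\le b/4$ always. By the Cauchy–Riemann equations, $\ln|M(e^{i\phi\pm\epsilon})|=\pm\epsilon X+O(\epsilon^2)$ uniformly. For small fixed $\epsilon$, Cauchy's estimate on the circles $|v|=e^{\pm\epsilon}$ bounds $|a(m,n)|$ by both $e^{\epsilon(bm/2-n)}$ and $e^{\epsilon(n-2m/b)}$. Hence

$$
K(m,n)\le e^{-c(m+n)}\quad\text{unless}\quad m/b\le n\le bm. \tag{S3}
$$

*Large $m$.* Taylor expansion of Eq. (S2) gives $\Phi_m(k/m)=\mathbb Ee^{ikX}+O(k^2/m)$. For other values of $y$ we use

$$
\partial_\phi\Psi_y=-\frac{4r}{1-r^2}X(\phi)X(\phi+y)\sin\frac y2\,\sin\Big(\phi+\frac y2\Big).
$$

Since $g\notin\pi\mathbb Z$, this has two simple zeros, uniformly in $J$ and in $y$ near $\pm2g$. Stationary phase gives $\Phi_m(y)=O(m^{-1/2})$ for such $y$.

For $f\in C_c^\infty(0,\infty)$, write $f(x)=\int\hat f(k)e^{ikx}dk$. Then

$$
\sum_nK(m,n)e^{iny}f(n/m)=\int\hat f(k)\,\Phi_m(y+k/m)\,dk .
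$$

Taking $y=0,\pm2g$ and using the rapid decay of $\hat f$, we find

$$
\sum_nK(m,n)f\Big(\frac nm\Big)=\mathbb Ef(X)+O(m^{-1}),\qquad
\sum_nQ(m,n)f\Big(\frac nm\Big)=\kappa\,\mathbb Ef(X)+O(m^{-1/2}). \tag{S4}
$$

These estimates have three consequences.

(a) Take $f(x)=x^q$ on $[1/b,b]$ and use Eq. (S3) elsewhere. For every real $q$,

$$
\sum_nK(m,n)\langle n\rangle^q=m^q[\Lambda(q)+O(m^{-1})],\qquad
\sum_nQ(m,n)\langle n\rangle^q=m^q[\kappa\Lambda(q)+O(m^{-1/2})]. \tag{S5}
$$

(b) There is $\rho<1$ such that, for all $m$,

$$
\sum_nK(m,n)\sqrt n\le\rho\sqrt m,\qquad\sum_nQ(m,n)\,n\le\rho\,m. \tag{S6}
$$

Indeed, for each $m\ge1$ the first sum is strictly below $\sqrt m$ by Jensen's inequality. The second is strictly below $m$ because $K(m,1)>0$ and $w(1)<1$. As $m\to\infty$, the two ratios tend to $\Lambda(1/2)<1$ and $\kappa<1$.

In particular, $\mathbb P_m(\ell_j>0)\le\rho^j\sqrt m$, so absorption is certain. In a finite chain the last site reflects perfectly, which changes only the terms of Eq. (4) with $\ell_{L-1}>0$. Summing over $m\le t$ gives the finite-size bound in the main text.

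(c) Fix $k$ and a set $I\subset\{1,\dots,k\}$, and weight $\mathbb P_m$ by $\prod_{j\in I}w(\ell_j)$. As $m\to\infty$, the weighted law of $(\ell_1/\ell_0,\dots,\ell_k/\ell_{k-1})$ converges weakly to $\kappa^{|I|}$ times the law of $(X_1,\dots,X_k)$. For products of smooth test functions this follows by applying Eq. (S4) $k$ times. Such functions suffice, because the weights are nonnegative and Eq. (S3) confines the ratios to $[1/b,b]$ with probability tending to one.

### Power-law decay

*Survival probability.* We first show that $Z(m)=\mathbb E_mW_1$ satisfies

$$
c\langle m\rangle^{-\alpha}\le Z(m)\le C\langle m\rangle^{-\alpha}. \tag{S7}
$$

We have $QZ=Z$ and $Z(m)\ge K(m,0)>0$. Consider the positive, bounded functions

$$f_\pm(m)=\langle m\rangle^{-\alpha}\mp\tfrac12\langle m\rangle^{-\alpha-1/4}.$$

By Eq. (S5) and $\kappa\Lambda(-\alpha)=1$,

$$
Qf_\pm-f_\pm=\mp\tfrac12\big[\kappa\Lambda(-\alpha-\tfrac14)-1\big]m^{-\alpha-1/4}+O(m^{-\alpha-1/2}).
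$$

The bracket is positive. Hence $Qf_+\le f_+$ and $Qf_-\ge f_-$ for $m$ above some $m_0$.

Let $T$ be the first index with $\ell_T\le m_0$, which is finite almost surely. Define

$$Hf(m)=\mathbb E_m\Big[f(\ell_T)\prod_{j=1}^Tw(\ell_j)\Big].$$

Optional stopping for bounded martingales and super- or submartingales gives $HZ=Z$, $Hf_+\le f_+$ and $Hf_-\ge f_-$. On the finite set $\{0,\dots,m_0\}$, positivity implies $cf_-\le Z\le Cf_+$. Applying $H$ extends these inequalities to all $m$, which proves Eq. (S7). By Eq. (S5) it also follows that

$$
\mathbb E_mW_d=(K^{d-1}Z)(m)\le C\langle m\rangle^{-\alpha}. \tag{S8}
$$

*Upper bound.* For $j<d$, the Markov property at $j$ and Eq. (S8) give $\mathbb E_m[W_d\,\ell_j^{1+\alpha}]\le C\,\mathbb E_m\ell_j=Cm$. For $j\ge d$, Eqs. (S7) and (S6) give

$$
\mathbb E_m[W_d\,\ell_j^{1+\alpha}]\le C\,\mathbb E_m[w(\ell_d)\cdots w(\ell_j)\,\ell_j]\le C\rho^{j-d+1}m .
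$$

Minkowski's inequality for the measure $W_d\,d\mathbb P_m$ then yields

$$
\mathbb E_m[W_d\,S^{1+\alpha}]\le Cm. \tag{S9}
$$

Since $S\ge\ell_0$, Eq. (4) and Markov's inequality give

$$
\bar D(t)=\frac1t\sum_{m=1}^{2t}\mathbb E_m[W_d;\ t<S\le2t]\le\frac C{t^{2+\alpha}}\sum_{m=1}^{2t}m\le Ct^{-\alpha}. \tag{S10}
$$

*Lower bound.* By Eq. (S9), $\mathbb E_n[W_1;S>Bn]\le CB^{-1-\alpha}n^{-\alpha}$. Using Eq. (S7), we can fix $B$ so large that

$$
\mathbb E_n[W_1;\ S\le Bn]\ge cn^{-\alpha}\qquad(n\ge1). \tag{S11}
$$

Take any $x<1$ in the support of $X$, put $y=1/(1-x)$, and fix $\eta>0$. Choose a large $k\ge d$ and then a small open interval $O\subset(0,1)$ around $x$. They can be chosen so that, whenever the first $k$ ratios lie in $O$,

$$
\Big|\frac1m\sum_{j<k}\ell_j-y\Big|<\frac\eta2,\qquad\frac{B\ell_k}m<\frac\eta2 .
$$

By (c), the probability of this event, weighted by $w(\ell_d)\cdots w(\ell_k)$, is bounded below for large $m$. On it, $1\le\ell_k\le m$. Applying Eq. (S11) to the chain restarted at step $k$ gives, for all large $m$,

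$$
\mathbb E_m\big[W_d;\ |S/m-y|<\eta\big]\ge c_\eta m^{-\alpha}. \tag{S12}
$$

Set $\eta=0.1$ and keep the terms with $1.4t\le my\le1.6t$ in the sum for $\bar D(t)$. Their number is proportional to $t$, and for each of them the event in Eq. (S12) implies $t<S\le2t$. Hence $\bar D(t)\ge ct^{-\alpha}$, which completes the proof of Eq. (8).

### Removing the time average

Suppose that $J$ has a $C^\infty$ density. Then $\zeta=re^{i\phi}$ has a smooth density with compact support in the open unit disk. Integrating $X=\mathrm{Re}\,[(1+\zeta)/(1-\zeta)]$ over the angle gives

$$
\Psi_y=\mathrm{Re}\Big[y+2i\ln\frac{1-\zeta e^{iy}}{1-\zeta}\Big],\qquad
|\nabla_\zeta\Psi_y|=\frac{2|1-e^{iy}|}{|1-\zeta|\,|1-\zeta e^{iy}|}\ge\frac{|y|}\pi
$$

for $|y|\le\pi$. All derivatives of $\Psi_y$ are $O(|y|)$ on the support. Two integrations by parts in Eq. (S2) therefore give $|\Phi_m(y)|\le C(1+m|y|)^{-2}$. By Fourier inversion and dominated convergence,

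$$
mK(m,n)=\int_{-\pi m}^{\pi m}\frac{dk}{2\pi}\,\Phi_m(k/m)e^{-ikn/m}=p(n/m)+o(1) \tag{S13}
$$

uniformly in $n$, where $p$ is the continuous density of $X$. Together with Eq. (S3), this implies $K(m,n)\le C/n$ for all $m$ and all $n\ge1$.

Separating the first step in Eq. (4) gives

$$
D(t)=\sum_{n=0}^t\mathbb E_n\big[W_{d-1}\,K(t-S,n)\big],
$$

with $K=0$ for a negative first argument. For $d=1$, $W_0=w(n)W_1$, so the preceding estimates apply with an extra factor $w(n)\le1$.

By Eq. (S9), paths with $S>t/2$ contribute at most $C\sum_{n=1}^tn^{-1}\cdot n\,t^{-1-\alpha}=Ct^{-\alpha}$. For $S\le t/2$, the terms with $n<t/(2b)$ are exponentially small by Eq. (S3). By Eq. (S8), the others sum to at most $C\sum_{n\ge t/(2b)}n^{-1-\alpha}\le Ct^{-\alpha}$.

For the lower bound, choose $x<1$ with $p(x)>0$. Take $\eta$ small and restrict $n/t$ to a small interval around $x(1-x)$. On the event in Eq. (S12), $n/(t-S)$ is then close to $x$, so $K(t-S,n)\ge c/t$ by Eq. (S13). Summing over these $n$ gives $D(t)\ge ct^{-\alpha}$. For $d=1$ we also use that the mean of $w(n)$ over long intervals tends to $\kappa$. This completes the proof of (ii).

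### Saturation and onset

*Saturation.* The series $Y=1+X_1+X_1X_2+\cdots$ converges almost surely, because $\Lambda(1/2)<1$. By Eq. (S6),

$$
\mathbb E_m\Big(\frac1m\sum_{j>k}\ell_j\Big)^{1/2}\le\frac{\rho^{k+1}}{1-\rho},
$$

so the tail of $S/m$ is negligible uniformly in $m$. For finite $N$, property (c) now shows that the law of $S/m$, weighted by $\prod_{j\in{\rm II}}w(\ell_j)$, converges to $\kappa^N$ times the law of $Y$. Write the sum over $m\le2t$ as an integral over $u$, with $m=\lceil ut\rceil$. The integrand is bounded and converges for all but countably many $u$. Hence

$$
\bar D(t)\to\kappa^N\int_0^2\mathbb P(1<uY\le2)\,du=\kappa^N\,\mathbb E\,Y^{-1},
$$

which proves (iii).

*Onset, $\delta>\xi$.* Since $\ln\Lambda(q)=-q/\xi+O(q^2)$, we can choose a small $q\in(0,1/2)$ and a number $\lambda$ with $\rho<\Lambda(q)<\lambda<e^{-q/\delta}$. Put

$$f(m)=\min\{(m/m_0)^{1/2},(m/m_0)^q\}.$$

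For large $m_0$ we have $Kf\le\lambda f$ everywhere, by Eq. (S6) for $m\le m_0$ and by Eq. (S5) for $m>m_0$. Therefore

$$
\max_{m\le2t}\mathbb P_m(\ell_d>0)\le Ct^q\lambda^d=O(t^{-\beta}) \tag{S14}
$$

for some $\beta>0$. Since $W_d=1$ when $\ell_d=0$, the response $\bar D(t)$ has the same limit $F_\infty$ as the spin echo.

*Onset, $\delta<\xi$.* Choose a small $q\in(0,\min(\alpha,1))$ and $\lambda$ with $1<\Lambda(-q)<\lambda<e^{q/\delta}$. Put $f(m)=\max(m,m_0)^{-q}$. Again $Kf\le\lambda f$ for large $m_0$, because $f$ is maximal for $m\le m_0$ and Eq. (S5) applies for $m>m_0$. Equation (S7) gives $Z\le Cf$, so $\mathbb E_mW_d\le C\lambda^dm^{-q}$ with $C$ independent of $d$. Thus $\bar D(t)\le C\lambda^dt^{-q}\to0$. This proves (i).

### Single disorder realizations

By Eq. (8), the expectation of $t^{-1}\sum_{t'<t}\mathcal D(t')$ is at most $Ct^{-\min(\alpha,1)}\ln t$. Markov's inequality and the Borel–Cantelli lemma give the upper bound in Eq. (10) along $t=2^k$. Since $\mathcal D\ge0$, the partial sums are monotone, so bounds at these times extend to all large $t$.

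For the lower bound, write $G_s(t)=\int e^{-i\omega t}d\mu_s(\omega)$, where $\mu_s$ is the spectral measure of $u_s$ at site $0$. Equation (S1) is the Schur algorithm for $\mu_s$, with Verblunsky coefficients $(-1)^jr_je^{-i(\varphi_0+\cdots+\varphi_j)}$. We use the following known theorem [16]: independent, identically distributed, rotation-invariant Verblunsky coefficients, with moduli in a compact subset of $(0,1)$, almost surely give a pure point measure. It applies for each $s$. By Fubini's theorem, $R=\mathbb E_s\sum_\omega\mu_s(\{\omega\})^2$ is positive in almost every sample.

The discrete triangular average of the response is

$$
A_t[\mathcal D]=\frac1t\sum_{|t'|<t}\Big(1-\frac{|t'|}t\Big)\mathcal D(|t'|)
=\mathbb E_{s,s'}\iint\frac{\sin^2[t(\omega-\omega')/2]}{t^2\sin^2[(\omega-\omega')/2]}\,d\mu_s(\omega)\,d\mu_{s'}(\omega').
$$

The integrand is nonnegative and equals $1$ on the diagonal. In particular, $A_t[\mathcal F]\ge R$.

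Fix $\delta>\xi$ and set $n=\lceil\delta\ln t\rceil$. Let $\mathcal D_n$ be the response when region II starts at site $n$. Keeping only the event that no side spin before $n$ is flipped gives

$$
A_t[\mathcal D]\ge\kappa^{n-d}A_t[\mathcal D_n]\ge\kappa^{n-d}\big(R-A_t[\mathcal F-\mathcal D_n]\big).
$$

By Eq. (2), $\mathcal F-\mathcal D_n=\frac12\mathbb E_{s,s'}|G_s-G_{s'}|^2\ge0$. By Eqs. (4) and (S14), the disorder average of $A_t[\mathcal F-\mathcal D_n]$ is $O(t^{-\beta})$. This term therefore tends to zero almost surely along $t=2^k$. For all large times of this form,

$$
\frac2t\sum_{t'=0}^{t-1}\mathcal D(t')\ge A_t[\mathcal D]\ge cR\,t^{-\delta\ln(1/\kappa)}.
$$

Monotonicity extends the bound to all large $t$. Letting $\delta$ decrease to $\xi$ along a sequence proves (iv).

## References

[1] D. M. Basko, I. L. Aleiner, and B. L. Altshuler, Ann. Phys. **321**, 1126 (2006).

[2] M. Serbyn, Z. Papić, and D. A. Abanin, Phys. Rev. Lett. **111**, 127201 (2013); D. A. Huse, R. Nandkishore, and V. Oganesyan, Phys. Rev. B **90**, 174202 (2014).

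[3] J. H. Bardarson, F. Pollmann, and J. E. Moore, Phys. Rev. Lett. **109**, 017202 (2012).

[4] M. Serbyn, M. Knap, S. Gopalakrishnan, Z. Papić, N. Y. Yao, C. R. Laumann, D. A. Abanin, M. D. Lukin, and E. A. Demler, Phys. Rev. Lett. **113**, 147204 (2014), arXiv:1403.0693.

[5] M. Serbyn, Z. Papić, and D. A. Abanin, arXiv:1408.4105; M. Serbyn and D. A. Abanin, arXiv:1701.07772; S. R. Taylor, M. Schulz, F. Pollmann, and R. Moessner, arXiv:1910.01154.

[6] B. Chiaro *et al.*, Phys. Rev. Research **4**, 013148 (2022).

[7] V. K. Varma, A. Raj, S. Gopalakrishnan, V. Oganesyan, and D. Pekker, Phys. Rev. B **100**, 115136 (2019), arXiv:1901.02902.

[8] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016); D. S. Borgnia *et al.*, arXiv:2612.43760; *A Proof of Many-Body Localization from the Limited Level Attraction Assumption*, arXiv:2612.37679.

[9] A. Elgart and A. Klein, arXiv:2602.01441.

[10] A. Smith, J. Knolle, R. Moessner, and D. L. Kovrizhin, arXiv:1812.07981; O. Hart, S. Gopalakrishnan, and C. Castelnovo, arXiv:2009.00618.

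[11] H. Schanz and U. Smilansky, Phys. Rev. Lett. **84**, 1427 (2000), arXiv:chao-dyn/9909023.

[12] V. L. Berezinskii, Sov. Phys. JETP **38**, 620 (1974).

[13] P. W. Anderson, D. J. Thouless, E. Abrahams, and D. S. Fisher, Phys. Rev. B **22**, 3519 (1980); E. Abrahams and M. J. Stephen, J. Phys. C **13**, L377 (1980).

[14] H. Kesten, Acta Math. **131**, 207 (1973).

[15] B. Foxen *et al.*, Phys. Rev. Lett. **125**, 120504 (2020).

[16] B. Simon, *Orthogonal Polynomials on the Unit Circle, Part 2: Spectral Theory* (American Mathematical Society, 2005), Sec. 12.6. The result goes back to A. V. Teplyaev.
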